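# The convex log-Sobolev inequality in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the probability measures on $\mathbb R^n$ that satisfy the logarithmic Sobolev inequality for convex functions, and determine the best constant up to universal factors. We do the same for the convex Poincaré inequality, the quadratic weak transport inequalities, and dimension-free two-sided convex concentration. No independence, smoothness or log-concavity is assumed. The Poincaré and log-Sobolev criteria reduce to half-spaces exactly when $n\le2$. We also show that the convex log-Sobolev inequality controls lower tails with a loss of order $n/\log n$, and that this order is sharp. The extremal example disproves a conjecture of Adamczak and Strzelecki.

## 1. Introduction

Let $X$ have law $\mu$ on $\mathbb R^n$, and write $Ef=Ef(X)$. The symbols $\lesssim$ and $\asymp$ hide only universal constants, and $c,C$ denote such constants. Let $\mathcal C$ be the class of convex Lipschitz $C^1$ functions. Let $C_{LS}$ and $C_P$ be the best constants in
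$$\operatorname{Ent}e^f\le C_{LS}\,E|\nabla f|^2e^f,\qquad \operatorname{Var}f\le C_P\,E|\nabla f|^2\qquad(f\in\mathcal C).$$
As usual, $C_{LS}=\infty$ unless $|X|$ has all exponential moments, and $C_P=\infty$ unless $E|X|^2<\infty$.

For measures with finite first moments, put
$$\overline{\mathcal T}(\nu|\mu)=\inf E\big|X-E[Y|X]\big|^2,$$
where the infimum is over couplings of $X\sim\mu$ and $Y\sim\nu$. With $H$ denoting relative entropy, let $C_\pm$ be the best constants in the weak transport inequalities
$$\overline{\mathcal T}(\nu|\mu)\le C_+H(\nu|\mu),\qquad \overline{\mathcal T}(\mu|\nu)\le C_-H(\nu|\mu)\qquad\text{for all }\nu .$$
We set $C_\pm=\infty$ if $E|X|=\infty$.

Finally, let $D$ be the infimum of the $s>0$ such that
$$\mu^{\otimes N}(|F-m|\ge t)\le2e^{-t^2/s^2}$$
for all $N$, all $t\ge0$, all convex 1-Lipschitz $F$ on $(\mathbb R^n)^N$, and all medians $m$ of $F$.

### Previous results

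Adamczak [1, Theorem 3] proved the convex log-Sobolev inequality for products of measures on $\mathbb R$ from a class $\mathcal M(m,\sigma^2)$ defined by a tail condition. He asked which laws have $D<\infty$. To my knowledge, the best subsequent results for general measures are the following.

* **On the line the problem is solved.** After [2], Gozlan, Roberto, Samson, Shu and Tetali [7] characterized $C_++C_-<\infty$. Shu and Strzelecki [10] proved that the same condition characterizes $C_{LS}<\infty$. These papers also treat non-quadratic costs, which we do not consider. Bobkov and Götze [4] had earlier characterized $C_P<\infty$.
* **In $\mathbb R^n$ there are equivalences with other inequalities.** Gozlan, Roberto, Samson and Tetali [8] proved $C_-\asymp C_{LS}$ and described dimension-free convex concentration by weak transport. Gozlan, Roberto and Samson [6] described $C_P<\infty$ by concentration of all tensor powers.
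* **For lower tails in $\mathbb R^n$,** Adamczak and Strzelecki [3] showed that $C_P<\infty$ implies both weak transport inequalities with a quadratic-linear cost. For lower tails their constants depend on the dimension, and they conjectured that this dependence can be removed [3, Remark 1.4]. They also posed the extension of the Bobkov–Götze criterion to $n\ge2$ as an open problem [3, Remark 1.6].

### New results

Throughout, $K$ is a nonempty closed convex set and $d_K$ is the distance to it. For $\alpha\in\{1,2\}$, define the *overshoot constant* $O_\alpha$ as the infimum of the $s>0$ such that
$$\mu(d_K>t)\le 2e^{-(t/s)^\alpha}\mu(K^c)\qquad\text{whenever }\mu(K)\ge\tfrac12,\ t\ge0. \tag{1}$$
This differs from ordinary concentration by the factor $\mu(K^c)$.

Let $V$ be the supremum of $\operatorname{Var}f$ over convex 1-Lipschitz $f$. Let $L$ be the infimum of the $s>0$ such that
$$\mu(K)\le2e^{-t^2/s^2}\qquad\text{whenever }t\ge0\text{ and }\mu(d_K\ge t)\ge\tfrac12. \tag{2}$$
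Equivalently, $\mu(f\le m-t)\le2e^{-t^2/s^2}$ for every convex 1-Lipschitz $f$ and every median $m$ of $f$.

**Theorem 1.** *For every $n$ and every probability measure on $\mathbb R^n$:*

* (a) $C_{LS}\asymp V+O_2^2$;
* (b) $C_P\asymp V+O_1^2$;
* (c) $C_+\asymp L^2+O_1^2$;
* (d) $D^2\asymp L^2+O_2^2\asymp S^2$, *where $S$ is the infimum of the $s>0$ such that*
$$\mu(K)\,\mu(d_K>t)\le2e^{-t^2/s^2}\mu(K^c)\qquad\text{for all }K\text{ and all }t\ge0.$$

*In particular, $C_{LS}<\infty$ if and only if $O_2<\infty$, and $C_P<\infty$ if and only if $O_1<\infty$.*

Let $h_\alpha$ be defined like $O_\alpha$, using only half-spaces. Thus it is the infimum of the $s>0$ such that
$$P(\langle u,X\rangle>b+t)\le2e^{-(t/s)^\alpha}P(\langle u,X\rangle>b)$$
whenever $|u|=1$, $t\ge0$ and $P(\langle u,X\rangle>b)\le1/2$.

**Theorem 2.** *If $n\le2$, then $C_{LS}\asymp h_2^2$ and $C_P\asymp h_1^2$. For every $n\ge3$ there is a measure with $h_2\le1$ and $C_P=C_{LS}=\infty$.*

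The case $n=1$, with tensorization, already contains [1, Theorem 3]. Indeed, iterating [1, Proposition 1] gives $h_2\lesssim m+\sigma$ on $\mathcal M(m,\sigma^2)$.

The criterion can also be evaluated in high dimension.

**Theorem 3.** *Let $X=R\Theta$, where $\Theta$ is uniform on $S^{n-1}$, $n\ge2$, and $R\ge0$ is independent of $\Theta$ with median $m$. Let $o_\alpha$ be the infimum of the $s>0$ such that $P(R>r+t)\le2e^{-(t/s)^\alpha}P(R>r)$ for all $r\ge m$ and $t\ge0$. Then*
$$C_{LS}\asymp \frac{ER^2}{n}+\operatorname{Var}R+o_2^2,\qquad C_P\asymp \frac{ER^2}{n}+\operatorname{Var}R+o_1^2 .$$

The last theorem determines the relation between the two transport inequalities. Recall that $C_-\asymp C_{LS}$.

**Theorem 4.**

* (a) *For every measure on $\mathbb R^n$,* $\;C_++D^2\lesssim \dfrac{n}{\log(n+1)}\,C_{LS}$.
* (b) *Let $\sigma_n$ be uniform on $\sqrt n\,S^{n-1}$, $n\ge3$, and let $\mu_n=(1-\frac1n)\sigma_n+\frac1n\delta_0$. Then $C_P(\mu_n)+C_{LS}(\mu_n)\lesssim1$, while $C_+(\mu_n)\asymp D(\mu_n)^2\asymp n/\log n$.*
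* (c) *There is a measure on $\mathbb R$ with $C_+<\infty$ and $C_{LS}=\infty$.*

Under $\mu_n$, the function $|x|$ lies $\sqrt n$ below its median with probability $1/n$. So neither $C_P$ nor $C_{LS}$ gives a dimension-free exponential bound for lower tails. Moreover, $H(\delta_0|\mu_n)=\log n$, while the weak transport cost from $\mu_n$ to $\delta_0$ has order $\sqrt n$ for any fixed quadratic-linear cost. This disproves the conjecture in [3, Remark 1.4].

## 2. Preliminaries

We use the following known facts.

**(F1)** (See [9, Chapter 5] and [1].) We have $C_P\le2C_{LS}$ and $C_{LS}(\mu^{\otimes N})\le C_{LS}(\mu)$. For convex 1-Lipschitz $f$ and $\lambda\ge0$, Herbst's argument gives $Ee^{\lambda(f-Ef)}\le e^{C_{LS}\lambda^2}$. The uniform measure on $rS^{n-1}$, $n\ge2$, has $C_{LS}\lesssim r^2/n$.

**(F2)** ([8, Sections 2 and 4].) We have $C_+(\mu^{\otimes N})\le C_+(\mu)$. With $Q_a\varphi(x)=\inf_y\{\varphi(y)+|x-y|^2/a\}$,
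$$a^{-1}\overline{\mathcal T}(\nu|\mu)=\sup_\varphi\Big\{\int Q_a\varphi\,d\mu-\int\varphi\,d\nu\Big\},$$
where $\varphi$ ranges over convex Lipschitz functions bounded below.

We also record some elementary observations. If $0\le u\le1$ and $u\le Ae^{-x}$ with $A\ge2$, then
$$u\le u^{1/\log_2A}\le2e^{-x/\log_2A}.$$
Hence the prefactor 2 in our definitions can be replaced by any larger universal constant, at a universal cost. In particular $O_1\lesssim O_2$.

Applying (1) to $K=\{f\le m\}$ gives
$$\mu(f>m+t)\le e^{-(t/s)^\alpha}\qquad(s>O_\alpha) \tag{3}$$
for convex 1-Lipschitz $f$ with median $m$. This supplies the moments needed below, and it gives $V\lesssim L^2+O_1^2$. Applying the half-space condition to the coordinates gives
$$V\le E|X-EX|^2\lesssim nh_\alpha^2\le nO_\alpha^2. \tag{4}$$
So the last sentence of Theorem 1 follows from (a) and (b).

Finally, $\operatorname{Var}Z=E(Z-Z')_+^2$ for an independent copy $Z'$ of $Z$. Therefore, for every $a$,
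$$\operatorname{Var}Z\ge P(Z\ge a)\,E(a-Z)_+^2,\qquad \operatorname{Var}Z\ge P(Z\le a)\,E(Z-a)_+^2. \tag{5}$$

## 3. Proof of Theorem 1(a) and (b)

### Sufficiency

Let $f\in\mathcal C$ have median $0$. Put $g=|\nabla f|$ and $I=E\,g^2\mathbf 1_{\{f\ge0\}}$.

**Lemma 5.** *For $s>O_\alpha$ and $a,r\ge0$,*
$$\mu(f-rg>a)\le2e^{-(r/s)^\alpha}\mu(f>a). \tag{6}$$

*Proof.* The set $K=\{f\le a\}$ has measure at least $1/2$. If $y$ is the point of $K$ nearest to $x$, convexity gives
$$a\ge f(y)\ge f(x)-g(x)d_K(x).$$
So $f(x)-rg(x)>a$ forces $d_K(x)>r$. Now apply (1). ∎

**Lemma 6.** *If $O_\alpha<\infty$, then $Ef^2\le(16V+36O_\alpha^2)\,I$.*

The right side involves the gradient only on $\{f\ge0\}$. This will let us insert the weight $e^f$.

*Proof.* Take $r=3s$ in (6), so that the prefactor is less than $1/4$. Integrating against $2a\,da$ gives $\|(f-rg)_+\|_2\le\frac12\|f_+\|_2$. Since
$$f_+\le(f-rg)_++rg\mathbf 1_{\{f\ge0\}}$$
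and $\|f_+\|_2<\infty$, we get $Ef_+^2\le36s^2I$. Let $s\downarrow O_\alpha$.

For the negative part we use a Lipschitz minorant, in the spirit of [5] and [3]. By Markov's inequality, $A=\{f\ge0,\ g^2\le4I\}$ has measure at least $1/4$. The function
$$\tilde f(x)=\sup_{y\in A}\{f(y)+\langle\nabla f(y),x-y\rangle\}$$
is convex and $2\sqrt I$-Lipschitz. It satisfies $\tilde f\le f$ everywhere and $\tilde f=f\ge0$ on $A$. By (5),
$$Ef_-^2\le E\tilde f_-^2\le4\operatorname{Var}\tilde f\le16VI.\qquad∎$$

Lemma 6 gives $C_P\le16V+36O_1^2$.

For the entropy, fix $s>O_2$ and rescale so that $s=1$. Let
$$\psi(x)=xe^x-e^x+1=x^2\int_0^1te^{tx}\,dt.$$
Since $z\log z\ge z-1$, we have $\operatorname{Ent}e^f\le E\psi(f)$. Also $\psi(x)\le4x^2$ for $x\le2$, and $\psi(x)\le xe^x$ for $x\ge0$.

The set $\{f\le2\}$ therefore contributes at most $4Ef^2$ to $E\psi(f)$. The set $\{2<f\le6g^2\}$ contributes at most $6Eg^2e^f$. What remains is the union of the sets
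$$B_k=\{k+1<f\le k+2,\ 6g^2<f\},\qquad k\ge1.$$
On $B_k$ we have $g^2<(k+2)/6\le k/2$, and hence $f-\sqrt{2k}\,g>1$. By (6),
$$\mu(B_k)\le2e^{-2k}\mu(f>1)\le2e^{-2k}Ef^2.$$
Since $\sum_{k\ge1}2(k+2)e^{k+2}e^{-2k}<31$, we obtain
$$\operatorname{Ent}e^f\le35Ef^2+6Eg^2e^f.$$
Now use Lemma 6 and $I\le Eg^2e^f$. Undoing the scaling and letting $s\downarrow O_2$ gives
$$C_{LS}\le560V+1266\,O_2^2 .$$

### Necessity

Mollification gives $V\le C_P\le2C_{LS}$. Assume $C_P<\infty$, and fix $K$ with $p=\mu(K^c)\in(0,\frac12]$.

The function $\sqrt{d_K^2+\varepsilon^2}$ lies in $\mathcal C$, and the norm of its gradient is at most $\mathbf 1_{K^c}$. Letting $\varepsilon\to0$ and using (5), we get
$$Ed_K^2\le2\operatorname{Var}d_K\le2C_P\,p. \tag{7}$$
So $\mu(d_K>r)\le p/2$ for $r=2\sqrt{C_P}$. Applying this successively to the convex sets $\{d_K\le jr\}$ gives $\mu(d_K>jr)\le2^{-j}p$. Hence $O_1\le3\sqrt{C_P}$.

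For $O_2$ we test on a maximum of independent copies, a device that goes back to Talagrand [11] (see also [6]). Let $N=\lfloor1/(2p)\rfloor$, so that $1/4\le Np\le1/2$. On $(\mathbb R^n)^N$ put
$$F(x_1,\dots,x_N)=\max_i d_K(x_i).$$
This function is convex and 1-Lipschitz, and $0$ is a median of it. With $q=\mu(d_K>t)\le p$,
$$\mu^{\otimes N}(F>t)=1-(1-q)^N\ge\frac{Nq}2\ge\frac q{8p}. \tag{8}$$
By (7), $(EF)^2\le NEd_K^2\le2C_{LS}$. Thus (F1) gives
$$\mu^{\otimes N}(F>t)\le e^{-(t-EF)_+^2/(4C_{LS})}\le e^{1/2}e^{-t^2/(8C_{LS})}.$$
So $q/p\le16e^{-t^2/(8C_{LS})}$, and $O_2^2\le32C_{LS}$. This proves (a) and (b). ∎

## 4. Proof of Theorem 1(c) and (d)

### Necessity in (c)

Assume $C_+<\infty$. We first use Marton's argument. If $\mu(K)>0$ and $Y\sim\mu(\cdot|K)$, then $E[Y|X]\in K$. Hence
$$Ed_K^2\le C_+\log\frac1{\mu(K)},$$
which gives $L^2\le2C_+$.

Next, for $f\in\mathcal C$ and any coupling,
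$$Ef(X)-Ef(Y)\le E\langle\nabla f(X),X-E[Y|X]\rangle.$$
Take $Y\sim\nu=(1-w)\mu$, where $Ew=0$ and $|w|\le1$. Then $H(\nu|\mu)\le Ew^2$, so
$$E(fw)\le\sqrt{C_+}\,\|\nabla f\|_2\|w\|_2.$$
By homogeneity this holds for all bounded centered $w$. Hence $f\in L^2(\mu)$ and $C_P\le C_+$. By (b), $O_1^2\lesssim C_+$.

### Sufficiency in (c)

Put $b=C_P+L^2$. By (b) and Section 2, $b\lesssim L^2+O_1^2$. We may assume $0<b<\infty$. We claim that, with $B=Cb$,
$$\log Ee^{-f}\le-Ef+B\,E|\nabla f|^2\qquad(f\in\mathcal C). \tag{9}$$

Assume $Ef=0$. Put $G^2=E|\nabla f|^2$ and $\tau=\sqrt b\,G$, so that $Ef^2\le\tau^2$. The case $\tau=0$ is trivial. Otherwise, by Chebyshev's inequality,
$$A=\{f\ge-2\tau,\ |\nabla f|\le2G\}$$
has measure at least $1/2$. If $x\in A$, $u\ge0$ and $f(y)\le-(2+u)\tau$, convexity gives
$$u\tau\le f(x)-f(y)\le2G|x-y|.$$
So $|x-y|\ge u\sqrt b/2$. By (2), the variable $Z=-f/\tau$ satisfies $P(Z\ge2+u)\le2e^{-u^2/4}$. Also $EZ=0$ and $EZ^2\le1$.

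Using $e^y\le1+y+\frac12y^2e^{y_+}$ and $\tau z\le2\tau^2+z^2/8$, we obtain
$$Ee^{\tau Z}\le1+\tfrac12\tau^2e^{2\tau^2}E\big[Z^2e^{Z_+^2/8}\big]\le1+C\tau^2e^{2\tau^2}\le e^{(C+2)\tau^2}.$$
This proves (9).

Now let $\varphi$ be convex, Lipschitz and bounded below, and set $a=8B$. The Moreau envelope $f=Q_a\varphi$ belongs to $\mathcal C$ and satisfies $f\le\varphi$. If $y$ is the minimizer defining $f(x)$, then $\nabla f(x)=2(x-y)/a$. Therefore
$$Q_{2a}\varphi(x)\le f(x)-\frac{|x-y|^2}{2a}=f(x)-B|\nabla f(x)|^2.$$
By (9) and the variational formula for entropy,
$$EQ_{2a}\varphi\le-\log Ee^{-f}\le-\log Ee^{-\varphi}\le\int\varphi\,d\nu+H(\nu|\mu).$$
By (F2), $C_+\le16B$. This proves (c).

### Proof of (d)

Clearly $L\le D$, and (8) gives $O_2\lesssim D$. Conversely, (a), (c) and $V\lesssim L^2+O_1^2$ give
$$C_{LS}+C_+\lesssim L^2+O_2^2.$$
Both constants on the left tensorize. Applying the necessity parts of (a) and (c) to $\mu^{\otimes N}$ yields
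$$L(\mu^{\otimes N})+O_2(\mu^{\otimes N})\lesssim L+O_2.$$
By (2) and (3), $D\lesssim L+O_2$.

The bound $L+O_2\lesssim S$ follows from the definitions by adjusting the prefactor. For the converse, fix $K$ and $t$. If $\mu(d_K\ge t/2)\ge1/2$, use (2) and $\mu(d_K>t)\le\mu(K^c)$. Otherwise apply (1) to $\{d_K\le t/2\}$ at distance $t/2$. Together these give $S\le2\max(L,O_2)$. ∎

## 5. Proof of Theorem 2

### Dimensions one and two

By (4) and Theorem 1, it suffices to show $O_\alpha\lesssim h_\alpha$. On the line this is immediate, since $K^c$ is a disjoint union of at most two half-lines. In the plane we need a covering lemma.

**Lemma 7.** *Let $F$ be the maximum of finitely many affine functions on $\mathbb R$. There is a subfamily $\mathcal L$ such that $\max_{\ell\in\mathcal L}\ell\ge F-1$ and*
$$\#\{\ell\in\mathcal L:F(z)-\ell(z)<d\}\le4(1+d)\qquad(z\in\mathbb R,\ d>0).$$

*Proof.* Keep only those functions $\ell$ that equal $F$ at some point $z_\ell$. The intervals $I_\ell=\{F-\ell\le1\}$ cover $\mathbb R$. Let $\mathcal L$ index a minimal subcover. No point lies in three of its intervals, since among three intervals with a common point one is contained in the union of the other two.

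Fix $z$ and an integer $k\ge0$. Consider the class of $\ell\in\mathcal L$ with
$$k\le F(z)-\ell(z)<k+1\quad\text{and}\quad z_\ell\ge z.$$
If it is nonempty, let $\ell_0$ be a member with the smallest slope. For every member $\ell$, the function $\ell_0-\ell$ is nonincreasing. Hence
$$(F-\ell)(z_{\ell_0})=(\ell_0-\ell)(z_{\ell_0})\le(\ell_0-\ell)(z)\le1.$$
So $z_{\ell_0}\in I_\ell$ for every member, and the class has at most two members. The case $z_\ell\le z$ is symmetric. Summing over $k<d$ finishes the proof. ∎

Let $n=2$. Fix $s>h_\alpha$ and rescale so that $s=1$. Fix $K$ with $p=\mu(K^c)\le1/2$.

First let $F$ be as in Lemma 7, with all slopes in $[-1,1]$. Suppose that $\phi(x)=x_2+F(x_1)$ is nonpositive on $K$. Each half-plane $\{x_2+\ell(x_1)\le0\}$ then contains $K$. Therefore
$$\begin{aligned}\mu(\phi>1+t)&\le\sum_{\ell\in\mathcal L}\mu(x_2+\ell(x_1)>t)\\&\le2e^{-(t/\sqrt2)^\alpha}\sum_{\ell\in\mathcal L}\mu(x_2+\ell(x_1)>0)\\&\le8e^{-(t/\sqrt2)^\alpha}(p+E\phi_+).\end{aligned}$$
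The last step uses Lemma 7 with $z=x_1$ and $d=\phi(x)$. Integrating, we get for any $T>0$
$$E\phi_+\le(1+T)p+8(p+E\phi_+)\int_T^\infty e^{-(t/\sqrt2)^\alpha}dt.$$
Since $E\phi_+<\infty$, a sufficiently large universal $T$ gives $E\phi_+\lesssim p$. Thus
$$\mu(\phi>1+t)\lesssim e^{-(t/\sqrt2)^\alpha}p. \tag{10}$$

Now write $d_K=\sup_i(a_i)_+$, where the $a_i$ are countably many affine functions with unit gradients, all nonpositive on $K$. Split any finite subfamily into four groups, according to which coordinate of the gradient is largest in absolute value and what its sign is.

After permuting and reflecting coordinates, the members of one group have the form $c_i(x_2+\ell_i(x_1))$, with $0<c_i\le1$ and $\ell_i$ of slope in $[-1,1]$. So (10) applies to each group. By monotone convergence,
$$\mu(d_K>1+t)\lesssim e^{-(t/\sqrt2)^\alpha}p.$$
Together with $\mu(d_K>0)=p$, this gives $O_\alpha\lesssim1$.

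### Dimension three

It suffices to treat $n=3$, since the example embeds in higher dimensions.

Let $\xi\ge0$ satisfy $P(\xi>r)=e^{-r^2}$. For $z\ne0$, let $\rho_z$ be $e^{|z|^2}$ times the law of $\min(\xi,|z|)\,z/|z|$. This measure is supported on the segment $[0,z]$ and has an atom of mass one at $z$. Directly from the definition,
$$\rho_z(\langle u,x\rangle>b+t)\le e^{-t^2}\rho_z(\langle u,x\rangle>b)\qquad(|u|=1,\ b,t\ge0). \tag{11}$$

Write $x=(x',x_3)\in\mathbb R^2\times\mathbb R$ and $\phi(x)=|x'|-x_3$. This function is convex, positively homogeneous and $\sqrt2$-Lipschitz.

Given $T\ge1$, let $M=\lceil e^{4T^2}\rceil$ and choose distinct unit vectors $v_1,\dots,v_M\in\mathbb R^2$. Take $\Lambda>T$ so large that $\Lambda|v_i+v_j|/2\le\Lambda-T$ for all $i\ne j$. Define
$$a=(0,0,-2T),\qquad y_j=(\Lambda v_j,\Lambda-T),\qquad W=\{2y_j-a\}_j\cup\Big\{\frac{y_i+y_j}2\Big\}_{i\ne j}.$$
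Then $\phi(a)=2T$, $\phi(y_j)=T$, and $\phi\le0$ on $W$. Put
$$\beta_T=\rho_a+M\sum_{w\in W}\rho_w,\qquad \nu_T=\beta_T+\sum_{j=1}^M\delta_{y_j}.$$

Let $U$ be an open half-space. If $U$ contains exactly one $y_j$, then it contains $a$ or $2y_j-a$, so $\beta_T(U)\ge1$. If it contains at least two, then it contains their midpoint, so $\beta_T(U)\ge M$. In all cases $\nu_T(U)\le2\beta_T(U)$. Hence $\nu_T$ satisfies (11) with an extra factor 2.

Moreover, $\phi\le2T$ on the support of $\nu_T$, and
$$\nu_T(\phi>0)\le M+e^{4T^2}\le2M\le2\nu_T(\phi\ge T). \tag{12}$$

Let $T_k=4^k$ and form a probability measure
$$\mu=c_0\delta_0+\sum_{k\ge1}c_k\nu_{T_k}.$$
Choose the $c_k>0$ so that $c_0>1/2$ and the numbers $m_k=c_k\nu_{T_k}(\phi>0)$ satisfy $m_{k+1}\le m_k/2$. Every closed half-space of measure at least $1/2$ contains the origin, so $h_2\le1$.

On the other hand, $K_k=\{\phi\le T_k/2\}$ contains the origin and the supports of all $\nu_{T_j}$ with $j<k$. Hence $\mu(K_k)>1/2$ and $\mu(K_k^c)\le2m_k$. By (12),
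$$\mu(d_{K_k}>T_k/3)\ge\mu(\phi\ge T_k)\ge m_k/2\ge\mu(K_k^c)/4>0.$$
Thus $O_1=\infty$, and $C_P=C_{LS}=\infty$ by Theorem 1. ∎

## 6. Proof of Theorem 3

Put $M=ER^2/n+\operatorname{Var}R+o_\alpha^2$. Testing on $x_1$, on $|x|$ and on centered balls gives $M\lesssim V+O_\alpha^2$. By Theorem 1, it remains to prove the reverse bound when $0<M<\infty$.

If $f$ is convex and 1-Lipschitz, then $r\mapsto Ef(r\Theta)$ is 1-Lipschitz. By (F1),
$$\operatorname{Var}f=E\operatorname{Var}(f|R)+\operatorname{Var}E(f|R)\lesssim ER^2/n+\operatorname{Var}R.$$
So $V\lesssim M$.

To bound $O_\alpha$, suppose first that $p=\mu(K^c)\le1/4$. Then $K$ meets $-K$, so $0\in K$. Consequently $r\mapsto d_K(r\theta)$ is nondecreasing and 1-Lipschitz on $[0,\infty)$. Since $P(R\ge m)\ge1/2$, it follows that $P(m\Theta\notin K)\le2p\le1/2$.

Apply Theorem 1(a) to the law of $m\Theta$, using (F1) and $m^2\le2ER^2$. This gives
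$$P(d_K(m\Theta)>t)\le4p\,e^{-(ct/\sqrt M)^\alpha}.$$

For a direction $\theta$ with $d_K(m\theta)\le t$, put
$$r_\theta=\sup\{r\ge0:d_K(r\theta)\le t\}\in[m,\infty].$$
Then $d_K(R\theta)>2t$ implies $R>r_\theta+t$, while $R>r_\theta$ implies $R\theta\notin K$. Conditioning on $\Theta$, these directions contribute at most $2p\,e^{-(t/\sqrt M)^\alpha}$ to $\mu(d_K>2t)$. Altogether,
$$\mu(d_K>2t)\le6p\,e^{-(ct/\sqrt M)^\alpha}. \tag{13}$$

If only $\mu(K)\ge1/2$, then $Ed_K^2\le2V$ by (5). Hence $\{d_K\le\sqrt{8V}\}$ has measure at least $3/4$, and its complement lies in $K^c$. Applying (13) to this set and using $V\lesssim M$ gives $O_\alpha^2\lesssim M$. ∎

## 7. Proof of Theorem 4

**(a)** We may assume $0<C_{LS}<\infty$, and rescale so that $C_{LS}=1$. By Theorem 1, it suffices to show $L^2\lesssim n/\log(n+1)$.

Let $\mu(K)=e^{-\kappa}>0$ and $\mu(d_K\ge t)\ge1/2$. By (5),
$$\tfrac12t^2e^{-\kappa}\le\operatorname{Var}d_K\le2.$$
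For a second bound, let $z=E[X\mid X\in K]\in K$. Jensen's inequality and (F1) give
$$e^{-\kappa}e^{\langle u,z-EX\rangle}\le Ee^{\langle u,X-EX\rangle}\le e^{|u|^2}\qquad(u\in\mathbb R^n).$$
Hence $|z-EX|^2\le4\kappa$, and
$$\tfrac12t^2\le Ed_K^2\le E|X-z|^2\le2n+4\kappa.$$
Combining the two bounds,
$$t^2\le\min(4e^\kappa,\ 4n+8\kappa)\lesssim\frac n{\log(n+1)}(\kappa+\log2).$$
For the last step, use the first term when $\kappa\le\frac12\log(n+1)$ and the second otherwise. This is exactly (2) with $s^2\lesssim n/\log(n+1)$.

**(b)** For $\mu_n$ we have $ER^2/n\le1$, $\operatorname{Var}R\le1$, $m=\sqrt n$ and $o_2=0$. So $C_P\le2C_{LS}\lesssim1$ by Theorem 3.

Taking $K=\{0\}$ and $t=\sqrt n$ in (2) gives $L^2\ge n/\log(2n)$. Theorem 1(c) and (d) then give the lower bounds on $C_+$ and $D^2$. Part (a) gives the upper bounds.

**(c)** Let $X$ be a symmetric real random variable with $P(|X|>t)=e^{-\Psi(t)}$, where
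$$\Psi(t)=t\ \text{ on }[0,1),\qquad \Psi(t)=t+4^k\ \text{ on }[2^{k-1},2^k),\quad k\ge1.$$

Every closed interval of measure at least $1/2$ contains $0$, and $\Psi(r+t)\ge\Psi(r)+t$. So $O_1\le1$.

Since $P(|X|\le1)>1/2$, every median of a 1-Lipschitz function $f$ is within 1 of $f(0)$. As $\Psi(t)\ge t^2$, it follows that $L<\infty$. By Theorem 1(c), $C_+<\infty$.

However, for $K=[-2^{k-1},2^{k-1}]$ we have
$$\mu(d_K>t)=e^{-t}\mu(K^c)\qquad(0\le t<2^{k-1}).$$
Hence $O_2=\infty$, and $C_{LS}=\infty$ by Theorem 1(a). ∎
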